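\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\numberwithin{equation}{section}

\renewcommand\>{\rangle}
\newcommand\<{\langle}
\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cS{\mathcal{S}}
\DeclareMathOperator\Ap{Ap}
\DeclareMathOperator\Span{span}
\DeclareMathOperator\cone{cone}

\begin{document}

\title[Locating arbitrary gluings in the Kunz polyhedron]{Locating arbitrary gluings of numerical semigroups in the Kunz polyhedron}
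\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The numerical semigroups containing $m$ are parametrized by the integer points of the Kunz polyhedron $P_m$. Autry et al.\ described the faces containing gluings $\beta S + \alpha R$ in the case $R = \mathbb N$. We describe these faces for every $R$, giving their defining inequalities and a formula for their dimension. When $R$ is a complete intersection, the face is the product of the face of $S$ with an orthant. We determine exactly which faces contain only gluings, and prove that gluings have density zero in all others. Finally, we show that every pointed rational cone of dimension at least two is linearly isomorphic to the face of a gluing of two symmetric semigroups that lie on simplicial faces.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Write $\NN$ for the non-negative integers. A \emph{numerical semigroup} is an additive submonoid $S \subseteq \NN$ with finite complement, and its least positive element is its \emph{multiplicity}. The monoid generated by $n_1, \ldots, n_k$ is denoted $\<n_1, \ldots, n_k\>$. For positive $m \in S$, the \emph{Ap\'ery set}
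$$\Ap(S;m) = S \setminus (m + S)$$
records the first element of $S$ in each residue class modulo $m$. Ordering it by divisibility in $S$ gives the \emph{Ap\'ery poset}.

Kunz~\cite{kunz} used Ap\'ery sets to identify the numerical semigroups containing $m$ with the integer points of a translated cone $P_m$. The face containing $S$ in its relative interior carries the same information as the Ap\'ery poset, read modulo $m$~\cite{wilfmultiplicity,kunzfaces1}. We denote this face, translated back to the origin, by $\cF(S;m)$.

A standard way to build numerical semigroups is \emph{gluing}, which combines two semigroups $S$ and $R$ into $T = \beta S + \alpha R$ (Definition~\ref{d:gluing}). Autry, Ezell, Gomes, O'Neill, Preuss, Saluja and Torres Davila~\cite{kunzfaces2} located the \emph{monoscopic} gluings, those with $R = \NN$. They proved that in this case $\cF(T;\beta m)$ is a copy of $\cF(S;m)$ or of $\cF(S;m) \times \RR_{\ge 0}$, and that the other semigroups in this face are monoscopic as well \cite[Theorems~6.7, 6.10 and~6.11]{kunzfaces2}.

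Later work has shown how to compute, from the additive structure of its poset, the dimension of a face~\cite{kunzfaces3}, its defining inequalities~\cite{kunzfaces4}, and whether it contains semigroups~\cite{aperyfaces}. General gluings are considered in a report of Bailly-Hall and Bogle~\cite{reugluing}. We know this report only from its abstract, which announces a description of their Ap\'ery sets and posets together with an injective map relating these to the group cone. Accordingly, we claim no novelty for Proposition~\ref{p:aperygluing} or for the map $\Phi$ in Corollary~\ref{c:embedding}.

In this paper, we determine the face $\cF(T;\beta m)$ for every gluing $T = \beta S + \alpha R$ and every positive $m \in S$. After exchanging the two factors if necessary, the multiplicity of $T$ has the form $\beta m$, so no gluing is left out. Let $\ell$ be the least positive integer with $\ell\alpha \notin \Ap(S;m)$. Our main results are as follows.

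\begin{itemize}
\item
We give inequalities for $\cF(T;\beta m)$ in which $R$ enters only through a graded affine semigroup, its \emph{carry semigroup} (Theorems~\ref{t:faces} and~\ref{t:gluingface}). In particular,
$$\dim \cF(T;\beta m) = \dim \cF(S;m) + \dim \cF(R;\ell\beta) - \begin{cases} 0 & \text{if } \ell = 1; \\ 1 & \text{if } \ell \ge 2. \end{cases}$$

\item
If $R$ is any complete intersection, then $\cF(T;\beta m)$ is the product of $\cF(S;m)$ with an orthant. We list all of its rays and faces (Theorem~\ref{t:product}).

\item
If $T$ has multiplicity $\beta m$, then the semigroups of that multiplicity in its face are all gluings with scaling factor $\beta$ if and only if $\cF(R;\ell\beta)$ is a ray (Theorem~\ref{t:onlygluings}). In any face, either every semigroup is a gluing or the gluings have density zero (Corollary~\ref{c:dichotomy}).

\item
In general there is no restriction at all on the shape of the face. Every pointed rational cone of dimension at least two occurs as $\cF(T;\beta m)$, even if one fixes $S = \<3,5\>$ and $\alpha = 10$ and requires $R$ to be symmetric with $\cF(R;\beta)$ and $\cF(R;\ell\beta)$ simplicial (Theorem~\ref{t:universalgluing}).
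\end{itemize}

The case $R = \NN$ of the first three items recovers the results of~\cite{kunzfaces2} quoted above. We also obtain two consequences whose statements do not involve gluing.

\begin{itemize}
\item
Complete intersections always lie on simplicial faces (Proposition~\ref{p:cifree}), whereas symmetric semigroups lie on faces of every possible shape (Corollary~\ref{c:universalcone}).

\item
The faces containing the arithmetical semigroups $\<a, a+1, \ldots, 2a-2\>$, whose rays were left undetermined in \cite[Remark~4.9]{kunzfaces2}, have every pointed rational cone among their faces (Corollary~\ref{c:universalcone}).
\end{itemize}

Section~\ref{sec:cone} fixes terminology, and Section~\ref{sec:carries} recalls the Ap\'ery poset of a gluing and introduces the carry semigroup. The faces containing gluings are constructed in Section~\ref{sec:faces}, and Section~\ref{sec:ci} treats complete intersections. In Section~\ref{sec:only} we decide which faces contain only gluings, and in Section~\ref{sec:universal} we prove the universality results.

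\section{Faces of the group cone}
\label{sec:cone}

We refer to~\cite{ziegler} for polyhedral geometry. A \emph{cone} is the solution set of finitely many homogeneous linear inequalities. It is \emph{rational} if these can be chosen with rational coefficients, \emph{pointed} if it contains no line, and \emph{simplicial} if it is linearly isomorphic to an orthant. We write $\cong$ for linear isomorphism and $F^\circ$ for the relative interior of $F$. For a polytope $P \subset \RR^d$, let $\cone(P) = \{(t,u) : t \ge 0, \ u \in tP\}$.

We use the following standard facts. Turning valid inequalities of a cone into equations yields a face. The span of a face is cut out by the defining inequalities that are tight at any one point of its relative interior. A linear form that is non-negative on a cone $F$ is either zero on $F$ or positive on $F^\circ$. Lastly, if some point satisfies all the defining inequalities of a cone strictly, then the cone is full dimensional and such points form its interior.

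\begin{defn}\label{d:groupcone}
The \emph{group cone} of a finite Abelian group $G$ is
$$\cC(G) = \{x \in \RR^G : x_0 = 0 \text{ and } x_g + x_{g'} \ge x_{g+g'} \text{ for all } g, g' \in G\}.$$
If $S$ is a numerical semigroup and $m \in S$ is positive, the \emph{Ap\'ery tuple} of $S$ is the point of $\RR^{\ZZ_m}$ whose $i$-th coordinate is the element of $\Ap(S;m)$ in the class $i$.
\end{defn}

Each $x \in \cC(G)$ satisfies $|G|x_g \ge x_0 = 0$, so $\cC(G)$ is pointed. The Kunz polyhedron $P_m$ is a translate of $\cC(\ZZ_m)$, and we work with the latter throughout.

\begin{thm}[{\cite{kunzfaces1,kunz}}]\label{t:kunz}
Taking Ap\'ery tuples is a bijection from the numerical semigroups containing $m$ to the integer points $x \in \cC(\ZZ_m)$ such that $x_i \equiv i \bmod m$ for all $i$.
\end{thm}

A face \emph{contains} $S$ if its relative interior contains the Ap\'ery tuple of $S$; this face is $\cF(S;m)$. The \emph{Kunz poset} of a face $F \subseteq \cC(G)$ has the relation $g \preceq g + g'$ whenever $x_g + x_{g'} = x_{g+g'}$ holds on $F$. Its ground set is $G$ modulo the subgroup of coordinates vanishing on $F$~\cite{kunzfaces1}. A numerical semigroup is \emph{symmetric} if one (equivalently, each) of its Ap\'ery posets has a unique maximal element~\cite{numerical}.

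\begin{remark}\label{r:atoms}
The set $\Ap(S;m)$ contains every minimal generator of $S$ other than $m$, and every summand in $S$ of each of its elements. Hence its element in a class $i \ne 0$ is a minimal generator exactly when no equation $x_j + x_{i-j} = x_i$ with $j \ne 0, i$ holds on $\cF(S;m)$. This condition depends only on the face.
\end{remark}

\section{Posets and carries of glued numerical semigroups}
\label{sec:carries}

In this section, we recall how elements of the Ap\'ery set of a gluing are added (Proposition~\ref{p:aperygluing}), and collect the carries that arise into a semigroup (Definition~\ref{d:carry}).

\begin{defn}\label{d:gluing}
Let $S$ and $R$ be numerical semigroups, and let $\alpha \in S$ and $\beta \in R$ be positive and coprime. We call
$$T = \beta S + \alpha R$$
a \emph{weak gluing}. It is a \emph{gluing} if $\alpha$ is not a minimal generator of $S$ and $\beta$ is not a minimal generator of $R$. Its \emph{threshold} with respect to a positive element $m \in S$ is
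$$\ell = \min\{c \ge 1 : c\alpha \notin \Ap(S;m)\}.$$
\end{defn}

\begin{notation}\label{n:carry}
Given $R$ and $\beta$, let $B = \Ap(R;\beta)$. For $b, b' \in B$, define $b \oplus b' \in B$ and the \emph{carry} $c(b,b') \in \NN$ by
$$b + b' = (b \oplus b') + c(b,b')\beta.$$
We index the coordinates of $\cC(\ZZ_\beta)$ by $B$.
\end{notation}

The next statement is known (see~\cite{numerical}, and \cite{kunzfaces2,reugluing} for the poset). We include its short proof.

\begin{prop}\label{p:aperygluing}
Let $T = \beta S + \alpha R$ be a weak gluing, and let $m \in S$ be positive.
\begin{enumerate}[(a)]
\item
The intersections of $T$ with the residue classes modulo $\beta$ are the sets $\alpha b + \beta S$ for $b \in B$. Hence $\Ap(T;\beta m) = \{\beta a + \alpha b : a \in \Ap(S;m), \ b \in B\}$.

\item
The sum of two elements $\beta a + \alpha b$ and $\beta a' + \alpha b'$ of $\Ap(T;\beta m)$ lies in $\Ap(T;\beta m)$ if and only if $a + a' + c(b,b')\alpha \in \Ap(S;m)$.

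\item
If $T$ is a gluing and $n$ is a minimal generator of $S$, then $\beta n$ is a minimal generator of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $R = B + \beta\NN$ and $\alpha \in S$, we have $T = \alpha B + \beta S$. The elements of $\alpha B$ are distinct modulo $\beta$, which proves~(a). Part~(b) follows from the identity
$$(\beta s + \alpha b) + (\beta s' + \alpha b') = \beta\big(s + s' + c(b,b')\alpha\big) + \alpha(b \oplus b').$$
For~(c), suppose this sum equals $\beta n$, with $s, s' \in S$. Then $b \oplus b' = 0$ and $n = s + s' + c(b,b')\alpha$. As $n$ is a minimal generator and $\alpha$ is not, $c(b,b') = 0$. Thus $b = b' = 0$, and one of $s$ and $s'$ is zero.
\end{proof}

\begin{defn}\label{d:carry}
Let
$$V = \{y \in \RR^B : y_b + y_{b'} = y_{b+b'} \text{ whenever } b,\, b',\, b + b' \in B\},$$
and define $\iota \in V$ by $\iota_b = b/\beta$. The \emph{carry semigroup} $\Lambda = \Lambda(R;\beta)$ is the submonoid of the dual space $V^*$ generated by the forms
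$$\delta_{b,b'}(y) = y_b + y_{b'} - y_{b \oplus b'} \qquad (b, b' \in B).$$
The \emph{degree} of $\lambda \in \Lambda$ is $\deg \lambda = \lambda(\iota)$. For $1 \le \ell \le \infty$, let
$$V_\ell = \{y \in V : \lambda(y) = 0 \text{ for all } \lambda \in \Lambda \text{ with } \deg\lambda < \ell\}.$$
\end{defn}

The monoid generated by these forms on the whole group cone appears in Tonini's work on ramified covers~\cite{tonini}. The carry semigroup is its restriction to one face.

\begin{lemma}\label{l:carry}
The carry semigroup has the following properties.
\begin{enumerate}[(a)]
\item
The cone $\cF(R;\beta) = \{y \in V : \lambda(y) \ge 0 \text{ for all } \lambda \in \Lambda\}$ spans $V$, and $\Lambda$ spans $V^*$.

\item
We have $\deg \delta_{b,b'} = c(b,b')$, and only $0 \in \Lambda$ has degree $0$. In particular, $V_1 = V$.

\item
If $\beta$ is not a minimal generator of $R$, then $\beta = b + b'$ for some $b, b' \in B$, so $\Lambda$ has an element of degree $1$.
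\end{enumerate}
\end{lemma}

\begin{proof}
The equations defining $V$ are those that are tight at the Ap\'ery tuple $\beta\iota$ of $R$. This gives the first claim in~(a), and the second holds because $\cF(R;\beta)$ is pointed. For~(b), note that $\delta_{b,b'}$ vanishes on $V$ when $c(b,b') = 0$. For~(c), every element of $R$ less than $\beta$ lies in $B$.
\end{proof}

\begin{example}\label{e:carry}
If $R = \NN$ and $\beta \ge 2$, then $V = \RR\iota$ and $\Lambda \cong \NN$. If $R = \<3,4,5\>$ and $\beta = 6$, then $B = \{0,3,4,5,7,8\}$, and $V$ is the plane on which $y_0 = 0$, $y_7 = y_3 + y_4$ and $y_8 = 2y_4 = y_3 + y_5$. Here $\Lambda$ is freely generated by $2y_3$ and $3y_4 - 2y_3$.
\end{example}

\section{Polyhedra faces containing gluings}
\label{sec:faces}

We now construct a family of faces of the group cone (Theorem~\ref{t:faces}) and show that every gluing lies in one of them (Theorem~\ref{t:gluingface}). The group-theoretic setting is that of \cite[Section~6]{kunzfaces2}, with the semigroup $R$ as an additional input.

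\begin{notation}\label{n:groups}
Let $G$ be a finite Abelian group, let $H$ be a subgroup of index $\beta$, and suppose the image of $\rho \in G$ generates $G/H$. Put $\gamma = \beta\rho \in H$, and fix a numerical semigroup $R$ containing $\beta$. Each element of $G$ is uniquely $h + b\rho$ with $h \in H$ and $b \in B$. For $w \in \RR^H$ with $w_0 = 0$ and $y \in V$, define $[w,y] \in \RR^G$ by
$$[w,y]_{h + b\rho} = w_h + y_b.$$
The map $(w,y) \mapsto [w,y]$ is linear and injective.
\end{notation}

\begin{lemma}\label{l:ambient}
The points of $\cC(G)$ of the form $[w,y]$ form a face of $\cC(G)$. Moreover, $[w,y] \in \cC(G)$ if and only if $w \in \cC(H)$ and
\begin{equation}\label{eq:carryineq}
\lambda(y) \ge w_{(\deg\lambda)\gamma}
\end{equation}
for all $\lambda \in \Lambda$. It suffices to check~\eqref{eq:carryineq} on any generating set of $\Lambda$.
\end{lemma}

\begin{proof}
A point $x \in \cC(G)$ has the form $[w,y]$ exactly when $x_h + x_{b\rho} = x_{h+b\rho}$ for all $h \in H$ and $b \in B$, and $x_{b\rho} + x_{b'\rho} = x_{(b+b')\rho}$ whenever $b, b', b + b' \in B$. These equations define a face.

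Let $x = [w,y]$, $g = h + b\rho$, $g' = h' + b'\rho$ and $c = c(b,b')$. Then $g + g' = (h + h' + c\gamma) + (b \oplus b')\rho$, so
\begin{equation}\label{eq:slack}
x_g + x_{g'} - x_{g+g'} = \big(w_h + w_{h'} + w_{c\gamma} - w_{h+h'+c\gamma}\big) + \big(\delta_{b,b'}(y) - w_{c\gamma}\big).
\end{equation}
If $x \in \cC(G)$, then taking $b = b' = 0$ shows $w \in \cC(H)$, and taking $h = h' = 0$ gives~\eqref{eq:carryineq} for each $\delta_{b,b'}$. Conversely, these conditions make both summands in~\eqref{eq:slack} non-negative. Finally, for $w \in \cC(H)$ the set of $\lambda$ satisfying~\eqref{eq:carryineq} is closed under addition, since $w_{c\gamma} + w_{c'\gamma} \ge w_{(c+c')\gamma}$.
\end{proof}

For $c \in \NN$, consider the linear form
$$\psi_c(w) = cw_\gamma - w_{c\gamma}.$$
On $\cC(H)$ we have $0 = \psi_0 = \psi_1 \le \psi_2 \le \cdots$. So for each face $F \subseteq \cC(H)$ there is a unique $\ell(F) \in \{2, 3, \ldots, \infty\}$ such that $\psi_c$ vanishes on $F$ for $c < \ell(F)$ and is positive on $F^\circ$ for $c \ge \ell(F)$.

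\begin{defn}\label{d:extension}
For a face $F \subseteq \cC(H)$ and $\ell \in \{1, \ell(F)\}$, let $\cE_\ell(F)$ be the set of points $[w,y] \in \cC(G)$ such that $w \in F$ and equality holds in~\eqref{eq:carryineq} whenever $\deg\lambda < \ell$.
\end{defn}

\begin{thm}\label{t:faces}
Fix a face $F \subseteq \cC(H)$, a value $\ell \in \{1, \ell(F)\}$, and a finite generating set $A$ of $\Lambda$.
\begin{enumerate}[(a)]
\item
The set $\cE_\ell(F)$ is a face of $\cC(G)$. It is the isomorphic image, under the map $(w,u) \mapsto [w, w_\gamma\iota + u]$, of the cone of all $(w,u) \in F \times V_\ell$ satisfying
\begin{equation}\label{eq:hdesc}
\lambda(u) + \psi_{\deg\lambda}(w) \ge 0 \qquad \text{for all } \lambda \in A \text{ with } \deg\lambda \ge \ell.
\end{equation}

\item
The relative interior of $\cE_\ell(F)$ corresponds to the pairs with $w \in F^\circ$ that satisfy~\eqref{eq:hdesc} strictly, and
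$$\dim \cE_\ell(F) = \dim F + \dim V_\ell.$$

\item
Let $g = h + b\rho$, $g' = h' + b'\rho$ and $c = c(b,b')$. Then $g \preceq g + g'$ in the Kunz poset of $\cE_\ell(F)$ if and only if $c < \ell$ and $w_h + w_{h'} + w_{c\gamma} = w_{h+h'+c\gamma}$ holds on $F$.
\end{enumerate}
\end{thm}

\begin{proof}
The set $\cE_\ell(F)$ arises from the face in Lemma~\ref{l:ambient} by turning valid inequalities into equations, so it is a face. If $y = w_\gamma\iota + u$, then
\begin{equation}\label{eq:shift}
\lambda(y) - w_{(\deg\lambda)\gamma} = \lambda(u) + \psi_{\deg\lambda}(w).
\end{equation}
When $w \in F$ and $\deg\lambda < \ell$, the last term vanishes. The equations in Definition~\ref{d:extension} therefore say that $u \in V_\ell$, and~(a) follows from Lemma~\ref{l:ambient}.

Let $w \in F^\circ$. If $\ell = 1$, then $(w,\iota)$ satisfies~\eqref{eq:hdesc} strictly, because $\lambda(\iota) = \deg\lambda > 0$. If $\ell = \ell(F)$, then $(w,0)$ satisfies~\eqref{eq:hdesc} strictly, by the definition of $\ell(F)$. In both cases the cone in~(a) is full dimensional in $\Span(F) \times V_\ell$ and has the stated interior. This proves~(b).

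For~(c), apply~(b) with $A$ the set of all $\delta_{b,b'}$. On the relative interior of $\cE_\ell(F)$, the second summand in~\eqref{eq:slack} vanishes exactly when $c < \ell$. The first summand is non-negative on $F$, so it vanishes at a point of $F^\circ$ exactly when it vanishes on $F$.
\end{proof}

For a weak gluing $T = \beta S + \alpha R$ and a positive $m \in S$, we take $G = \ZZ_{\beta m}$ and $\rho = \alpha$, and identify $H = \beta G$ with $\ZZ_m$ by dividing by $\beta$. Then $\gamma$ is the class of $\alpha$ in $\ZZ_m$.

\begin{thm}\label{t:gluingface}
Let $T = \beta S + \alpha R$ be a weak gluing with threshold $\ell$ with respect to $m \in S$, and let $F = \cF(S;m)$. Then $\ell \in \{1, \ell(F)\}$ and $\cF(T;\beta m) = \cE_\ell(F)$. Moreover,
$$\dim \cF(T;\beta m) = \begin{cases}
\dim \cF(S;m) + \dim \cF(R;\beta) & \text{if } \alpha \notin \Ap(S;m); \\
\dim \cF(S;m) + \dim \cF(R;\ell\beta) - 1 & \text{if } \alpha \in \Ap(S;m).
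\end{cases}$$
\end{thm}

\begin{proof}
Let $w \in F^\circ$ be $\beta$ times the Ap\'ery tuple of $S$. Then $w_{c\gamma} \le c\alpha\beta$, with equality exactly when $c\alpha \in \Ap(S;m)$. By Proposition~\ref{p:aperygluing}(a), the Ap\'ery tuple of $T$ is $[w, \alpha\beta\iota]$, which corresponds to $u = (\alpha\beta - w_\gamma)\iota$.

If $\alpha \notin \Ap(S;m)$, then $\ell = 1$ and $u$ is a positive multiple of $\iota$. If $\alpha \in \Ap(S;m)$, then $u = 0$, and $\psi_c(w) = 0$ exactly when $c\alpha \in \Ap(S;m)$, so $\ell = \ell(F)$. In both cases $u \in V_\ell$ and~\eqref{eq:hdesc} holds strictly. Hence $\cF(T;\beta m) = \cE_\ell(F)$, and this face has dimension $\dim F + \dim V_\ell$.

By Lemma~\ref{l:carry}, $\dim V_1 = \dim \cF(R;\beta)$. For $\ell \ge 2$, apply what we have just proved to the weak gluing $R = \beta\NN + 1 \cdot R$, with $\ell$ in the role of $m$. Its threshold is $\ell$, and $\cF(\NN;\ell)$ is the ray through $(0, 1, \ldots, \ell - 1)$. Therefore
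\begin{equation}\label{eq:vell}
\dim \cF(R;\ell\beta) = 1 + \dim V_\ell \qquad (\ell \ge 2),
\end{equation}
which gives the formula.
\end{proof}

In~\cite{kunzfaces2}, the faces containing monoscopic gluings are built from a linear embedding and one additional ray. For general $R$, the same formulas define a map $\Phi : \cC(H) \to \cC(G)$ and a vector $s \in \cC(G)$, namely
$$\Phi(w)_{h + b\rho} = \beta w_h + bw_\gamma \qquad \text{and} \qquad s_{h + b\rho} = b \qquad (h \in H, \ b \in B).$$
We can say exactly when they still produce faces.

\begin{cor}\label{c:embedding}
Suppose $\beta$ is not a minimal generator of $R$, and let $F \subseteq \cC(H)$ be a face. Then $\Phi(F)$ is a face of $\cC(G)$ if and only if $V_{\ell(F)} = 0$, and $\Phi(F) + \RR_{\ge 0}s$ is a face if and only if $\cF(R;\beta)$ is a ray. The second condition implies the first, and it holds for $R = \NN$.
\end{cor}

\begin{proof}
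In the coordinates $(w,u)$, the two sets are $F \times \{0\}$ and $F \times \RR_{\ge 0}\iota$. By the proof of Theorem~\ref{t:faces}(b), they lie in $\cE_{\ell(F)}(F)$ and $\cE_1(F)$, respectively, and meet the relative interiors. So each is a face only if it equals the corresponding $\cE_\ell(F)$. Comparing dimensions shows that both conditions are necessary, and the first is clearly sufficient. If $V = \RR\iota$, then an element of degree $1$ in $\Lambda$ forces $u \in \RR_{\ge 0}\iota$ on $\cE_1(F)$, and it also forces $V_{\ell(F)} = 0$.
\end{proof}

\begin{example}\label{e:twotwo}
Let $T = 5\<2,3\> + 7\<2,3\> = \<10,14,15,21\>$ and $m = 2$. Here $\ell = 1$ and $B = \{0,2,3,4,6\}$, and $\cF(R;5)$ is a ray because $3y_2 = y_6 = 2y_3$ on $V$. So $\cF(T;10)$ has two rays. Omitting the zeroth coordinate, they are spanned by
$$\Phi(w) = (3,6,9,2,5,8,11,4,7) \qquad \text{and} \qquad s = (3,6,4,2,0,3,6,4,2),$$
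and the Ap\'ery tuple of $T$ is $3\Phi(w) + 4s$.
\end{example}

\section{Gluings with a complete intersection}
\label{sec:ci}

Fix a field $\Bbbk$. A numerical semigroup $R$ with $n$ minimal generators is a \emph{complete intersection} if the defining ideal of $\Bbbk[R] = \Bbbk[t^r : r \in R]$, in a polynomial ring with one variable for each minimal generator, is generated by $n - 1$ elements. We show that the carry semigroup is then free (Proposition~\ref{p:cifree}), and deduce the full face structure of $\cE_\ell(F)$ (Theorem~\ref{t:product}). The division of relations into binomials and monomials in the next proof corresponds to the division into trades and outer Betti elements in~\cite{kunzfaces4,kunzfaces3}.

\begin{prop}\label{p:cifree}
If $R$ is a complete intersection and $\beta \in R$ is positive, then $\Lambda(R;\beta)$ is generated by a basis of $V^*$. In particular, $\cF(R;\beta)$ is simplicial.
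\end{prop}

\begin{proof}
Let $r_1, \ldots, r_e \in B$ be the minimal generators of $R$ other than $\beta$. For $z \in \NN^e$, put $|z| = \sum z_ir_i$, and let $\overline z$ be the element of $B$ congruent to $|z|$ modulo $\beta$. Every element of $B$ has the form $|z|$. Let $J$ be the kernel of
$$\Bbbk[X_1, \ldots, X_e] \longrightarrow \Bbbk[R]/(t^\beta), \qquad X_i \longmapsto t^{r_i}.$$
Then $J$ is generated by $e$ elements. Indeed, if $\beta$ is a minimal generator, we set its variable to zero in the $e$ defining equations of $\Bbbk[R]$. Otherwise we add one monomial to the $e - 1$ defining equations.

As a vector space, $J$ is spanned by the binomials $X^z - X^{z'}$ with $|z| = |z'| \in B$ and the monomials $X^z$ with $|z| \notin B$. By the graded Nakayama lemma, $J$ is generated by $k$ of these binomials and $q$ of these monomials, say $X^{z^{(1)}}, \ldots, X^{z^{(q)}}$, where $k + q \le e$. Let $\sim$ be the congruence on $\NN^e$ generated by the $k$ binomials. Modulo these binomials, the polynomial ring has the $\sim$-classes as a basis, and $J$ is spanned by the classes that meet some $z^{(j)} + \NN^e$. Consequently:
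\begin{enumerate}[(i)]
\item if $|z| = |z'| \in B$, then $z \sim z'$; and
\item if $|z| \notin B$, then $z \sim z^{(j)} + z'$ for some $j$ and some $z' \in \NN^e$.
\end{enumerate}
By~(i), each $v \in \RR^e$ orthogonal to the exponent differences of the $k$ binomials defines a point $y \in V$ by $y_{|z|} = v \cdot z$. Since $y_{r_i} = v_i$, we obtain $\dim V \ge e - k \ge q$.

Now define $\lambda_z \in V^*$ by $\lambda_z(y) = \sum z_iy_{r_i} - y_{\overline z}$. Then $\lambda_z = 0$ when $|z| \in B$, and
$$\lambda_{z + z'} = \lambda_z + \lambda_{z'} + \delta_{\overline z, \overline{z'}}.$$
This identity shows that every $\lambda_z$ lies in $\Lambda$, that every $\delta_{b,b'}$ has the form $\lambda_z$, and that $\lambda_z$ is constant on $\sim$-classes. In the situation of~(ii), choose $z''$ with $|z''| = \overline{z^{(j)}} < |z^{(j)}|$. The identity then gives
$$\lambda_z = \lambda_{z^{(j)} + z'} = \lambda_{z^{(j)}} + \lambda_{z'' + z'}, \qquad \text{where } |z'' + z'| < |z|.$$
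By induction on $|z|$, the $q$ forms $\lambda_{z^{(j)}}$ generate $\Lambda$. They span $V^*$ by Lemma~\ref{l:carry}(a), and $\dim V \ge q$, so they form a basis.
\end{proof}

\begin{thm}\label{t:product}
Resume Notation~\ref{n:groups}. Suppose $\Lambda$ is generated by a basis $\lambda_1, \ldots, \lambda_q$ of $V^*$, as is the case when $R$ is a complete intersection. Let $v_1, \ldots, v_q$ be the dual basis of $V$, let $c_j = \deg\lambda_j$, and put
$$\Psi(w) = \Big[w, \ \sum_{j=1}^q w_{c_j\gamma}v_j\Big] \qquad \text{and} \qquad s_j = [0, v_j].$$
For a face $F \subseteq \cC(H)$ and $\ell \in \{1, \ell(F)\}$, let $I = \{j : c_j \ge \ell\}$. Then
$$\cE_\ell(F) = \Psi(F) + \sum_{j \in I} \RR_{\ge 0}s_j \cong F \times \RR_{\ge 0}^I.$$
The faces of $\cE_\ell(F)$ are obtained by replacing $F$ with one of its faces and $I$ with a subset. In particular, its rays are the images under $\Psi$ of the rays of $F$, together with the rays through $s_j$ for $j \in I$.
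\end{thm}

\begin{proof}
Each point $[w,y]$ is uniquely $\Psi(w) + \sum_j t_js_j$, where $t_j = \lambda_j(y) - w_{c_j\gamma}$. Apply Theorem~\ref{t:faces}(a) with $A = \{\lambda_1, \ldots, \lambda_q\}$. By~\eqref{eq:shift}, for $w \in F$ the condition $u \in V_\ell$ says that $t_j = 0$ for $j \notin I$, and~\eqref{eq:hdesc} says that $t_j \ge 0$ for $j \in I$. This gives the product decomposition, and the faces of a product are the products of faces.
\end{proof}

\section{Faces containing only gluings}
\label{sec:only}

We next ask which other semigroups share a face with a gluing. They need not be gluings themselves.

\begin{example}\label{e:notgluing}
The gluing $T = 6\NN + 5\<3,4,5\> = \<6,15,20,25\>$ and the semigroup $T' = \<6,7,8,9\>$ have Ap\'ery tuples
$$(0,25,20,15,40,35) \qquad \text{and} \qquad (0,7,8,9,16,17).$$
For both, the nontrivial tight inequalities are $x_1 + x_3 = x_4$, $2x_2 = x_4$ and $x_2 + x_3 = x_5$, so they lie in the same face. The minimal generators of a gluing split into two parts, each with a common divisor greater than $1$. The set $\{6,7,8,9\}$ has no such splitting, so $T'$ is not a gluing.
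\end{example}

Call a gluing $\beta S + \alpha R$ a \emph{$\beta$-gluing} if its multiplicity $M$ lies in $\beta S$. Since $M$ is a minimal generator, it lies in $\beta S$ or in $\alpha R$. So, after exchanging factors if necessary, every gluing is a $\beta$-gluing for some divisor $\beta$ of $M$.

For a face $E \subseteq \cC(\ZZ_M)$, let $\cS(E)$ be the set of semigroups of multiplicity $M$ that $E$ contains, and let $\cS_X(E)$ consist of those whose Ap\'ery coordinates are at most $X$. Suppose $E$ contains a semigroup with Ap\'ery tuple $x$, and let $d = \dim E$. Choose linearly independent integer points $v_1, \ldots, v_d \in E$. By Theorem~\ref{t:kunz}, each point $(M+1)x + M\sum k_iv_i$ with $k \in \NN^d$ gives a member of $\cS(E)$. Hence there is an $\varepsilon > 0$ with
\begin{equation}\label{eq:count}
|\cS_X(E)| \ge \varepsilon X^d \qquad \text{for all large } X.
\end{equation}

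\begin{thm}\label{t:onlygluings}
Let $T = \beta S + \alpha R$ be a gluing of multiplicity $M = \beta m$, where $m \in S$. Let $\ell$ be its threshold, and let $E = \cF(T;M)$.
\begin{enumerate}[(a)]
\item
If $\cF(R;\ell\beta)$ is a ray, then every member of $\cS(E)$ is a gluing $\beta S' + \alpha'R$ with $\cF(S';m) = \cF(S;m)$ and $\alpha' \equiv \alpha \bmod M$.

\item
Otherwise, the proportion of $\beta$-gluings in $\cS_X(E)$ is $O(X^{-1}\log X)$ as $X \to \infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Y$ be the image of $\Span(E)$ under $[w,y] \mapsto y$. By Theorems~\ref{t:faces} and~\ref{t:gluingface}, $Y$ consists of the vectors $w_\gamma\iota + u$ with $w \in \Span \cF(S;m)$ and $u \in V_\ell$. If $\ell = 1$, then $Y = V$. If $\ell \ge 2$, then $w_\gamma = \alpha \ne 0$ at the Ap\'ery tuple of $S$, and $\iota \notin V_\ell$ by Lemma~\ref{l:carry}(c), so $Y = \RR\iota \oplus V_\ell$. By~\eqref{eq:vell}, in both cases
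$$0 \ne \iota \in Y \qquad \text{and} \qquad \dim Y = \dim \cF(R;\ell\beta).$$

Let $T' \in \cS(E)$ have Ap\'ery tuple $[w,y]$, and define $S'$ by $\beta S' = T' \cap \beta\ZZ$. The Ap\'ery tuple of $S'$ is $w/\beta$, so $\cF(S';m) = \cF(S;m)$ by Theorem~\ref{t:faces}(b). The intersections of $T'$ with the residue classes modulo $\beta$ are the sets $y_b + \beta S'$, and $y_b \equiv \alpha b \bmod M$.

Suppose first that $\dim Y = 1$. Then there is a real number $\alpha' > 0$ with $y_b = \alpha'b$ for all $b \in B$. The set $B$ contains every minimal generator of $R$, so $1$ is an integer combination of elements of $B$. Hence $\alpha'$ is an integer congruent to $\alpha$ modulo $M$, and in particular is coprime to $\beta$. Since $B$ generates $R$, we have $T' = \beta S' + \alpha'R$, and $\alpha' \in S'$ because $\alpha'\beta \in T'$.

To finish~(a), we must show that $\alpha'$ is not a minimal generator of $S'$. If it were, then $\beta\alpha'$ would be a minimal generator of $T'$. For $\alpha' = m$, this holds because $M$ is the multiplicity of $T'$. For $\alpha' \ne m$, it follows by passing from $S'$ to $S$ by Remark~\ref{r:atoms}, from $S$ to $T$ by Proposition~\ref{p:aperygluing}(c), and from $T$ to $T'$ by Remark~\ref{r:atoms} again. However, $\beta\alpha'$ is a sum of two nonzero elements of $\alpha'R$. This proves~(a).

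Now suppose that $\dim Y \ge 2$, and that $T' \in \cS_X(E)$ is a $\beta$-gluing $\beta S' + \alpha'R'$ for some $R'$. By Proposition~\ref{p:aperygluing}(a),
$$\{y_b : b \in B\} = \alpha'\Ap(R';\beta).$$
So $\alpha'$ divides every $y_b$, and Lemma~\ref{l:carry}(c) applied to $R'$ gives $b_1, b_2 \in B$ with $\alpha' = (y_{b_1} + y_{b_2})/\beta$. There are finitely many pairs $(b_1,b_2)$, so it suffices to count the semigroups $T'$ that yield a fixed pair.

The form $L = (y_{b_1} + y_{b_2})/\beta$ is nonzero on $\Span(E)$. As $\dim Y \ge 2$, there is a $b_3 \ne 0$ such that $L$ and $y_{b_3}$ are linearly independent on $\Span(E)$. Let $d = \dim E$, and complete these two forms to a coordinate system on $\Span(E)$ using $d - 2$ Ap\'ery coordinates. At $T'$, the values of $L$ and $y_{b_3}$ are positive integers at most $X$, and the first divides the second. There are $O(X\log X)$ such pairs of values, and $O(X^{d-2})$ choices for the other coordinates. Comparing with~\eqref{eq:count} proves~(b).
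\end{proof}

\begin{cor}\label{c:dichotomy}
Let $M \ge 2$, and let $E \subseteq \cC(\ZZ_M)$ be a face containing a numerical semigroup. Exactly one of the following holds:
\begin{enumerate}[(i)]
\item
there is a single pair $(R,\beta)$ such that every member of $\cS(E)$ is a gluing $\beta S' + \alpha'R$; or
\item
the proportion of gluings in $\cS_X(E)$ is $O(X^{-1}\log X)$.
\end{enumerate}
The first case occurs if and only if some member of $\cS(E)$ can be written as a gluing satisfying the hypothesis of Theorem~\ref{t:onlygluings}(a).
\end{cor}

\begin{proof}
If there is such a member, Theorem~\ref{t:onlygluings}(a) gives~(i). Otherwise, apply Theorem~\ref{t:onlygluings}(b) to each divisor $\beta$ of $M$ for which $\cS(E)$ contains a $\beta$-gluing.
\end{proof}

\begin{remark}\label{r:delorme}
Every complete intersection other than $\NN$ is a gluing~\cite{delorme}. Also, the members of $\cS(E)$ share their numbers of minimal generators and of minimal relations~\cite{kunzfaces3}, so if one of them is a complete intersection, then all are. Such a face must fall under case~(i). Thus the complete intersections in $\cS(E)$ can all be decomposed with one common factor $R$.
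\end{remark}

\section{Universality of faces containing gluings}
\label{sec:universal}

In this final section, we show that every positively graded affine semigroup is the carry semigroup of a symmetric numerical semigroup (Theorem~\ref{t:realization}). We then use Theorem~\ref{t:faces} to produce gluings on faces of any prescribed shape (Theorem~\ref{t:universalgluing}). Step~2 of the next proof begins with a discrete form of the interval lemma from the Gomory--Johnson theory of subadditive functions~\cite{gomoryjohnson}.

\begin{thm}\label{t:realization}
Let $d \ge 1$, let $\Gamma$ be a finitely generated submonoid of $\QQ^d$ that spans $\QQ^d$, and let $\deg$ be a linear form taking positive integer values on $\Gamma \setminus \{0\}$. For every sufficiently large prime $p$, there are a symmetric numerical semigroup $R$ of multiplicity $p$ and a linear isomorphism $V^* \to \RR^d$ that maps $\Lambda(R;p)$ onto $\Gamma$ and preserves degrees.
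\end{thm}

\begin{proof}
By R\'edei's theorem~\cite{redei}, every finitely generated commutative monoid has a finite presentation. Fix one for $\Gamma$. Choose $\nu \in \Gamma$ with $\deg\nu \ge 9$ such that the finite set
$$D = \{\lambda \in \Gamma : \nu - \lambda \in \Gamma\}$$
contains the generators and the elements at which the relations occur; a large multiple of the sum of all these will do. Since $D$ contains all summands of its elements, it has the following property.
\begin{itemize}
\item[$(*)$]
If $\phi : D \to \RR$ satisfies $\phi(\lambda) + \phi(\lambda') = \phi(\lambda + \lambda')$ whenever $\lambda, \lambda', \lambda + \lambda' \in D$, then $\phi$ extends additively to $\Gamma$, and hence to a linear form on $\RR^d$.
\end{itemize}
Put $\mu = 2\nu$, and choose a linear form $\pi$ that takes integer values on $\Gamma$ and is injective on the finite set $D + D \supseteq D$. If the prime $p$ is large enough, then $p > \deg\mu$ and there is an odd integer $N > 3$ such that
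$$34N \le p \le 35N \qquad \text{and} \qquad |\pi(\lambda)| < N/4 \ \text{ for all } \lambda \in D + D.$$
Let $f = 11N$ and $n = f + 1$, so that $f$ is odd and $p > 3n$.

The integers $2N + \pi(\lambda)$ with $\lambda \in D$ are said to have \emph{type~1}, and the integers $4N + \pi(\lambda)$ with $\lambda \in D + D$ have \emph{type~2}. We call all of these \emph{special}. Each special integer lies between $0$ and $f/2$ and determines its \emph{label} $\lambda$. For $0 \le i < p$, define
$$\theta_i = \begin{cases}
0 & \text{if } i = 0 \text{ or } i > f; \\
\lambda & \text{if $i$ is special with label } \lambda; \\
\mu & \text{if } 0 < i < f/2 \text{ and $i$ is not special}; \\
\mu - \theta_{f-i} & \text{if } f/2 < i \le f.
\end{cases}$$
Both $\theta_i$ and $\mu - \theta_i$ always lie in $\Gamma$, and $\theta_i + \theta_{f-i} = \mu$ for $0 \le i \le f$. Put
$$\sigma_i = \tfrac{i}{p}\mu + \theta_i \quad (0 \le i < p) \qquad \text{and} \qquad \Delta(i,j) = \sigma_i + \sigma_j - \sigma_{i+j},$$
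where the last subscript is read modulo $p$. Explicitly,
\begin{equation}\label{eq:defect}
\Delta(i,j) = \begin{cases}
\theta_i + \theta_j - \theta_{i+j} & \text{if } i + j < p; \\
\theta_i + \theta_j + (\mu - \theta_{i+j-p}) & \text{if } i + j \ge p.
\end{cases}
\end{equation}

\smallskip\noindent
\emph{Step 1: the elements $\Delta(i,j)$ lie in $\Gamma$ and generate it.}
If $i + j > f$, then $\Delta(i,j) \in \Gamma$ is clear from~\eqref{eq:defect}. Otherwise let $k = f - i - j$, so that
$$\Delta(i,j) = \theta_i + \theta_j + \theta_k - \mu.$$
This expression is symmetric in $i$, $j$ and $k$, so we may assume $i \le j \le k$, and then $j < f/2$. If $i = 0$, it vanishes. If $i > 0$ and one of $i, j$ is not special, then the corresponding term equals $\mu$, so $\Delta(i,j) \in \Gamma$. If $i$ and $j$ both have type~1, then $i + j$ has type~2 with label $\theta_i + \theta_j$, so $\Delta(i,j) = 0$. In the remaining cases, $k$ differs from $5N$ or from $3N$ by less than $N/2$. Then $0 < k < f/2$ and $k$ is not special, so $\theta_k = \mu$ and again $\Delta(i,j) \in \Gamma$. Finally, $\Delta(2N + \pi(\lambda), n) = \lambda$ for every $\lambda \in D$, and $D$ generates $\Gamma$.

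\smallskip\noindent
\emph{Step 2: if $y \in \RR^{\ZZ_p}$ satisfies $y_i + y_j = y_{i+j}$ whenever $\Delta(i,j) = 0$, then there is a linear form $\phi$ on $\RR^d$ with $y_i = \phi(\sigma_i)$ for all $i$.}
We have $\Delta(i,j) = 0$ whenever $i, j \ge n$ and $i + j < p$. Hence
$$y_{i+1} + y_n = y_i + y_{n+1} \qquad \text{for } n \le i \le p - n - 2,$$
so $y_i$ is an affine function of $i$ on $[n, p - n - 1]$. This interval contains $2n$, and $y_{2n} = 2y_n$, so $y_i = ti/p$ there for some $t \in \RR$. The relation $y_i = y_n + y_{i-n}$ extends this formula to all of $[n, p - 1]$.

Put $u_i = y_i - ti/p$ for $0 \le i < p$. Then $u_i = 0$ for $i = 0$ and for $i > f$, and $u_i + u_j = u_{i+j}$ whenever $\Delta(i,j) = 0$ and $i + j < p$. If $\theta_k = \mu$, then $\Delta(p - n, n + k) = 0$, so $y_k = t(p + k)/p$. That is,
\begin{equation}\label{eq:top}
u_k = t \qquad \text{whenever } \theta_k = \mu.
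\end{equation}

Define $\phi(\lambda) = u_{2N + \pi(\lambda)}$ for $\lambda \in D$. From $\Delta(2N,n) = 0$ we get $\phi(0) = 0$, and adding two integers of type~1 gives
$$u_{4N + \pi(\lambda + \lambda')} = \phi(\lambda) + \phi(\lambda') \qquad \text{for all } \lambda, \lambda' \in D.$$
When $\lambda + \lambda' \in D$, comparing this with the same equation for the pair $(\lambda + \lambda', 0)$ verifies the hypothesis of~$(*)$. So $\phi$ extends to a linear form, and $u_i = \phi(\theta_i)$ for every special $i$. The integer $4N + \pi(\mu)$ is special with label $\mu$, so~\eqref{eq:top} gives $t = \phi(\mu)$. Using~\eqref{eq:top} again, $u_i = \phi(\theta_i)$ for all $i < f/2$ and for $i = f$. Since $\Delta(i, f - i) = 0$, the same holds for $f/2 < i < f$, and it is trivial for $i > f$. Thus $y_i = \phi(\sigma_i)$ for all $i$.

\smallskip\noindent
\emph{Step 3: the semigroup.}
For $0 \le i < p$, let
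$$b_i = p\deg\sigma_i = i\deg\mu + p\deg\theta_i.$$
As $p$ is a prime exceeding $\deg\mu$, these integers represent every class modulo $p$. Also $b_0 = 0$, and $b_i + b_j - b_{i+j} = p\deg\Delta(i,j) \in p\NN$ by Step~1. So $R = \bigcup_i (b_i + p\NN)$ is a numerical semigroup with $\Ap(R;p) = \{b_0, \ldots, b_{p-1}\}$ and $c(b_i,b_j) = \deg\Delta(i,j)$.

Let $i > 0$. If $\theta_i \ne 0$, then $b_i > p$. If $\theta_i = 0$, then $i \ge 2N$, so $b_i \ge 36N > p$. Hence $R$ has multiplicity $p$. By~\eqref{eq:defect}, $\Delta(i,j) = 0$ whenever $i + j = f$ or $i + j = p + f$. So $b_f - b_i \in R$ for every $i$, and $R$ is symmetric.

Lastly, $c(b_i,b_j) = 0$ exactly when $\Delta(i,j) = 0$. Writing $y_i$ for $y_{b_i}$, the space $V$ therefore consists of the vectors considered in Step~2, and $\phi \mapsto (\phi(\sigma_i))_i$ maps $(\RR^d)^*$ onto $V$. This map sends $\deg$ to $\iota$, and its transpose sends $\delta_{b_i,b_j}$ to $\Delta(i,j)$. The transpose is thus injective and preserves degrees. By Step~1 it maps $\Lambda(R;p)$ onto $\Gamma$, so it is also surjective.
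\end{proof}

\begin{cor}\label{c:universalcone}
Let $C \ne 0$ be a pointed rational cone. For every sufficiently large prime $p$, there is a symmetric numerical semigroup $R$ of multiplicity $p$ with $\cF(R;p) \cong C$. Moreover, $C$ is isomorphic to a face of $\cF(\<p, p+1, \ldots, 2p-2\>; p)$.
\end{cor}

\begin{proof}
We may assume $C$ is full dimensional. Let $\Gamma$ be generated by integer linear forms defining $C$, and let $\deg$ be evaluation at an integer point of $C^\circ$. Theorem~\ref{t:realization} and Lemma~\ref{l:carry}(a) give the first claim.

The Ap\'ery set of $\<p, p+1, \ldots, 2p-2\>$ is $\{0, p+1, \ldots, 2p-2, 3p-1\}$, so its face is cut out by the equations $x_i + x_{-1-i} = x_{-1}$. Since $R$ is symmetric, there is a nonzero $g \in \ZZ_p$ such that $x_i + x_{g-i} = x_g$ holds on $\cF(R;p)$ for all $i$. The automorphism of $\ZZ_p$ sending $g$ to $-1$ permutes the faces of $\cC(\ZZ_p)$, and it carries $\cF(R;p)$ to the required face.
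\end{proof}

To obtain an arbitrary cone from factors on simplicial faces, we need a cross section that is close to a simplex. The next lemma is a standard projective degeneration, of the kind studied by Benz\'ecri~\cite{benzecri}.

\begin{lemma}\label{l:nearsimplex}
Let $C$ be a pointed rational cone of dimension $d + 1 \ge 2$. There are a rational polytope $P$ and a rational simplex $\Sigma$ in $\RR^d$, with $0$ in their interiors, such that $C \cong \cone(P)$ and $\tfrac34\Sigma \subseteq P \subseteq \Sigma$.
\end{lemma}

\begin{proof}
Choose faces $C_0 \subset C_1 \subset \cdots \subset C_{d+1} = C$ with $\dim C_i = i$. For $1 \le i \le d + 1$, choose a point $v_i \in C_i \setminus C_{i-1}$ and a rational linear form $L_i$ that vanishes on $C_{i-1}$ and is positive on $C \setminus C_{i-1}$. Then $L_i(v_i) > 0$, and $L_j(v_i) = 0$ for $j > i$. So for each positive integer $t$, the map $(tL_1, t^2L_2, \ldots, t^{d+1}L_{d+1})$ embeds $C$ linearly in $\RR_{\ge 0}^{d+1}$.

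Let $P$ and $\Sigma$ be the cross sections of the image and of the orthant on which the coordinates sum to $1$, and place the origin of this hyperplane at the barycenter of $\Sigma$. As $t \to \infty$, the point of $P$ corresponding to $v_i$ tends to the $i$-th vertex of $\Sigma$. Hence $P \supseteq \tfrac34\Sigma$ for large $t$.
\end{proof}

\begin{thm}\label{t:universalgluing}
Let $C$ be a pointed rational cone of dimension at least $2$. For every sufficiently large prime $p$, there is a symmetric numerical semigroup $R$ of multiplicity $p$ such that, with $\beta = 3p$,
\begin{enumerate}[(a)]
\item
$T = \beta\<3,5\> + 10R$ is a symmetric gluing with multiplicity $3\beta$ and threshold $2$;
\item
$\cF(\<3,5\>;3)$ is a ray, and $\cF(R;p)$, $\cF(R;\beta)$ and $\cF(R;2\beta)$ are simplicial; and
\item
$\cF(T;3\beta) \cong C$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $P$ and $\Sigma$ from Lemma~\ref{l:nearsimplex}, and choose rational linear forms with
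$$\Sigma = \{u : \eta_k(u) \ge -1 \text{ for all } k\} \qquad \text{and} \qquad P = \{u : \xi_j(u) \ge -1 \text{ for all } j\}.$$
Let $\Gamma$ be the monoid of linear forms in $(t,u) \in \RR \times \RR^d$ generated by
$$t, \qquad 9t + \eta_k(u), \qquad \text{and} \qquad 12t + \xi_j(u),$$
graded by the coefficient of $t$. Theorem~\ref{t:realization}, with $p > 5$, provides $R$ together with identifications $V = \RR \times \RR^d$ and $\Lambda(R;p) = \Gamma$.

The integers $10$ and $3p$ are coprime and are not minimal generators of $\<3,5\>$ and $R$, so $T$ is a gluing. Its multiplicity is $\min(9p,10p) = 3\beta$. Since $\Ap(\<3,5\>;3) = \{0,5,10\}$, the threshold is $2$ and $\cF(\<3,5\>;3)$ is a ray. Both factors are symmetric, so $T$ is symmetric by Proposition~\ref{p:aperygluing}(a). By Lemma~\ref{l:carry}(a),
$$\cF(R;p) \cong \cone(9\Sigma \cap 12P) = \cone(9\Sigma)$$
is simplicial.

We compute the three remaining faces at once. Let $T_0 = pS_0 + \alpha_0R$ be a weak gluing whose threshold $\ell$ with respect to $m \in S_0$ satisfies $2 \le \ell \le 9$, and suppose $\cF(S_0;m)$ is the ray through $w$. The elements of $\Gamma$ of degree less than $\ell$ are multiples of $t$, so $V_\ell = \{0\} \times \RR^d$. Theorems~\ref{t:faces} and~\ref{t:gluingface} then give
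\begin{equation}\label{eq:section}
\cF(T_0;pm) \cong \cone\big(\psi_9(w)\Sigma \cap \psi_{12}(w)P\big).
\end{equation}

First take $S_0 = \NN$ and $\alpha_0 = 1$. Then $T_0 = R$ and $\ell = m$, and for $w = (0, 1, \ldots, m-1)$ we have $\psi_c(w) = m\lfloor c/m \rfloor$. For $m = 3$ and $m = 6$, the polytope in~\eqref{eq:section} is $9\Sigma \cap 12P = 9\Sigma$ and $6\Sigma \cap 12P = 6\Sigma$, respectively. This completes~(b).

Now take $S_0 = \<9,10,15\>$, $\alpha_0 = 10$ and $m = 9$. Since $10p \in 10R$, we have $T_0 = T$. The Ap\'ery tuple of $S_0$ is
$$w = (0,10,20,30,40,50,15,25,35).$$
Its face is a ray, because the tight equations include $w_k = kw_1$ for $k \le 5$, $2w_6 = w_3$, $w_7 = w_6 + w_1$ and $w_8 = w_6 + w_2$. The threshold is $6$, and
$$\psi_9(w) = 90 - w_0 = 90 \qquad \text{and} \qquad \psi_{12}(w) = 120 - w_3 = 90.$$
So the polytope in~\eqref{eq:section} is $90\Sigma \cap 90P = 90P$, and $\cF(T;9p) \cong C$.
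\end{proof}

\begin{remark}\label{r:sharp}
Taking $C$ to be the cone over a square shows that the product decomposition in Theorem~\ref{t:product} can fail if $R$ is only assumed to be symmetric, or if $\cF(R;\beta)$ is only assumed to be simplicial. More generally, the linear isomorphism types of $\cF(S;m)$ and $\cF(R;\ell\beta)$, together with $\ell$, determine the dimension of $\cF(T;\beta m)$ by Theorem~\ref{t:gluingface}. In the setting of Theorem~\ref{t:universalgluing}, they determine nothing further about its shape.
\end{remark}

\end{document}
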